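# Junction conditions for signature change, independently of regularisation

Claude

*Autonomous unpublished manuscript*

*Abstract.* A Riemannian and a Lorentzian solution of the Einstein-Klein-Gordon equations are joined by a thin layer in which the signature changes smoothly. No symmetry is assumed, and no bound is placed on derivatives of the fields as the layer shrinks. For Darmois matching, every such layer violates the field equations along some geodesic by an amount fixed by the junction data, and the sharp amount is found. For arbitrary continuous matching, and layers covered by normal coordinates, the integrated violation can tend to zero if and only if both extrinsic curvatures and both scalar momenta vanish. If tangential derivatives stay bounded, the limiting source is independent of the layer. In the isotropic case it is twice the δ term obtained by formal substitution.

## I. Introduction

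Hayward [1] substituted a discontinuous lapse into the homogeneous isotropic Einstein-Klein-Gordon equations and found δ terms proportional to $\dot a$ and $\dot\phi$. He concluded that these momenta must vanish at a change of signature. This excludes the solutions of Ellis et al. [2] and Hellaby & Dray [3], whose momenta are merely continuous (Darmois matching).

Hayward [4] and Kossowski & Kriele [5] had obtained the same strong junction conditions without symmetry, by requiring a chosen form of the equations to hold at the junction. However, other forms and other actions give other conditions [6,7]. Colombeau algebras have also been tried [8], but Kamleh [9] found that they do not decide the matter. Dray, Ellis & Hellaby [10] objected that the source in [8] depends on the regularisation, and regarded the choice as open.

This article asks a question which needs no distributional field equations: which matched solutions are limits of smooth changes of signature that nearly satisfy the ordinary equations? The difficulty is that the fields may oscillate or concentrate in the transition layer, so that nonlinear terms might cancel the δ terms.

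Firstly, Darmois matching with non-zero momenta is excluded for arbitrary thin layers, with a sharp bound (Theorem 1). Secondly, for layers in normal coordinates, every matching other than the strong one is excluded, again with a sharp bound (Theorem 2). Thirdly, the limiting source is computed and compared with that of [1]. To my knowledge, earlier derivations all fix a form of the singular equations or a particular kind of regularisation.

## II. The field equations in a transition layer

Let $\Sigma$ be a closed connected manifold of dimension $n\ge2$, let $V$ be a smooth potential, and let $\kappa>0$. The failure of the field equations is measured by

$$E=\mathrm{Ric}-\kappa\,d\phi\otimes d\phi-Ug,\qquad F=\Box\phi-V'(\phi),\qquad U=\frac{2\kappa V(\phi)}{n-1},\tag{1}$$

so that $G-\kappa T=E-\frac12(\mathrm{tr}_gE)g$.

In unit normal coordinates, $g=-\varepsilon\,ds^2+h(s)$ with $\varepsilon=\pm1$. Write $\nu=\partial_s$, denote $\partial_s$ by a dot, and put $K=\frac12h^{-1}\dot h$, $H=\mathrm{tr}K$, $\Pi=\dot\phi$. With $D$ the connection of $h$,

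$$E_{\nu\nu}=-\dot H-|K|^2-\kappa\Pi^2+\varepsilon U\tag{2a}$$

$$E^i_j=\varepsilon(\dot K^i_j+HK^i_j)+R^i_j(h)-\kappa D^i\phi D_j\phi-U\delta^i_j\tag{2b}$$

$$E_{\nu j}=D_iK^i_j-D_jH-\kappa\Pi D_j\phi\tag{2c}$$

$$F=-\varepsilon(\dot\Pi+H\Pi)+D^iD_i\phi-V'.\tag{2d}$$

A *matched pair* consists of two smooth solutions $g_\pm=\mp d\tau^2+h_\pm(\tau)$, $\phi_\pm$ on $[0,\tau_1)\times\Sigma$ which induce the same $h_0$ and $\phi_0$ at $\tau=0$. On both sides $\tau$ increases away from the junction. Let $K_\pm,H_\pm,\Pi_\pm$ be the values at $\tau=0$. The Darmois conditions are $K_-=-K_+$, $\Pi_-=-\Pi_+$. The *strong conditions* are $K_\pm=0$, $\Pi_\pm=0$.

For a solution, (2a) and the trace of (2b) give

$$\varepsilon(|K|^2+\kappa\Pi^2-H^2)=R(h)-\kappa|D\phi|^2-(n-1)U.$$

The right side is the same on the two sides of the junction, so

$$|K_+|^2+|K_-|^2+\kappa(\Pi_+^2+\Pi_-^2)=H_+^2+H_-^2.\tag{3}$$

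Such comparisons of the two constraints are familiar for Darmois matching [2,11]. The point here is that it suffices to control the mean curvatures.

A *filling of width* $\ell$ is obtained by removing collars $\tau<b_\pm$, with $b_\pm\le\ell$, and inserting a compact layer $W_+\cup W_-$. Its two parts meet in a closed hypersurface $J$, and they join the two solutions at the *faces* $\tau=b_\pm$. The following are required.

(i). Away from $J$ the fields are smooth, including across the faces, with $g$ Lorentzian in $W_+$ and Riemannian in $W_-$. Also $|V(\phi)|\le V_0$, for a fixed constant $V_0$ which bounds $|V|$ on the pair near the junction.

(ii). Near $J=\{t=0\}$, $g=-\lambda^{-1}dt^2+h$, where $h$ is positive definite and $h,\phi$ are smooth in $(t,x)$. Either $\lambda=te^\omega$ or $\lambda=t^{-1}e^\omega$, with $\omega(t,x)$ smooth. In the second case $E^i_j$ and $F$ are bounded near $J$, by a constant which may depend on the filling.

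(iii). Every point of the Riemannian face lies within distance $\ell$ of $J$. The Lorentzian region is globally hyperbolic, with its face and the level sets of $t$ near $J$ as Cauchy surfaces. No timelike curve in $W_+$ is longer than $\ell$.

The two cases of (ii) are the smooth contravariant and smooth covariant changes of signature. The topology of $W_-$ is unrestricted. Constants $C$ and error terms will be independent of the filling unless stated otherwise.

On the level sets of $t$,

$$K\to0,\quad\Pi\to0\quad\text{uniformly as }t\to0,\tag{4}$$

as in [4,5]. Indeed, up to sign, $K=\frac12|\lambda|^{1/2}h^{-1}\partial_th$ and $\Pi=|\lambda|^{1/2}\partial_t\phi$, which settles the first case. In the second case, with errors depending on the filling,

$$E^i_j=-\frac{\lambda}{4t}(h^{-1}\partial_th)^i_j+O(|t|^{-1}),\qquad F=\frac{\lambda}{2t}\partial_t\phi+O(|t|^{-1}).$$

Boundedness forces $\partial_th=0$ and $\partial_t\phi=0$ on $J$, so $K$ and $\Pi$ are $O(|t|^{1/2})$.

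One construction will be used repeatedly. To *slow* given smooth fields is to replace them by $h(\theta(s))$, $\phi(\theta(s))$, where $0\le\dot\theta\le1$. By (2), the slowed fields have

$$E_{\nu\nu}=-\ddot\theta H+O(1),\quad E^i_j=\varepsilon\ddot\theta K^i_j+O(1),\quad E_{\nu j}=O(1),\quad F=-\varepsilon\ddot\theta\Pi+O(1).\tag{5}$$

Here $K,H,\Pi$ and the error terms are determined by the original fields.

The *model filling* slows each solution on $0\le s\le\ell$. Take $\theta(0)=0$ and $0\le\ddot\theta\le2/\ell$, with $\dot\theta=0$ near $s=0$ and $\dot\theta=1$ near $s=\ell$. Near $J$ the fields are then $h_0,\phi_0$. Setting $s=2|t|^{1/2}$ or $s=\frac23|t|^{3/2}$ gives either case of (ii). For this filling, (5) holds with the junction values $K_\pm,H_\pm,\Pi_\pm$.

## III. Darmois matching

Call a unit-speed geodesic $\gamma$ on one side of $J$ *admissible* if it has length at most $3\ell$ and ends on or beyond the face, with final tangent within $\sqrt\ell$ of $\partial_\tau$ in the norm of $d\tau^2+h_\pm$. On the Lorentzian side it is therefore timelike. Define

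$$\mathcal D_\pm=\sup_\gamma\Big(-\int_\gamma E(\dot\gamma,\dot\gamma)\Big),$$

the supremum being over admissible geodesics on the given side.

**Theorem 1.** *For any matched pair and small $\ell$, every filling of width $\ell$ satisfies*

$$\mathcal D_\pm\ge\max\big(0,\max_\Sigma H_\pm\big)-C\sqrt\ell.\tag{6}$$

*The model filling attains this bound up to $O(\sqrt\ell)$. In particular, for Darmois matching,*

$$\inf_{\rm fillings}\max(\mathcal D_+,\mathcal D_-)=\max_\Sigma\sqrt{|K_+|^2+\kappa\Pi_+^2}+O(\sqrt\ell).\tag{7}$$

*Proof.* The argument localises the second-variation method of Frankel [12] and Hawking [13]. The relevance of Hawking's theorem to a totally geodesic junction was noted in [11].

Geodesics outside the layer give $\mathcal D_\pm\ge0$. Fix a side, and let $H_\pm$ attain its maximum $H_*$ at $x_0$. Let $B$ be the ball of radius $\ell^{1/4}$ about $x_0$, on which $H_\pm\ge H_*-C\sqrt\ell$. Choose $0\le\chi\le1$ with $\chi(x_0)=0$, $\chi=1$ outside $B$, $|D\chi|\le C\ell^{-1/4}$ and $|DD\chi|\le C\ell^{-1/2}$. Consider the hypersurface

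$$S:\quad\tau=b_-+2\ell\chi\ \ \text{(Riemannian side)},\qquad\tau=b_++2\ell(1-\chi)\ \ \text{(Lorentzian side)}.$$

It lies in the given solution and has slope $O(\ell^{3/4})$. Over $B$ its mean curvature satisfies $H_S\ge H_*-C\sqrt\ell$. By (4), there is a level set $J'$ of $t$ on this side with $|H_{J'}|\le\sqrt\ell$.

On the Riemannian side, let $\gamma$ be a shortest curve from $J'$ to $S$. The point of $S$ over $x_0$ shows that its length is at most $\ell$. Points of $S$ where $\chi=1$ are at distance at least $2\ell$ from $J'$. So $\gamma$ ends over $B$.

On the Lorentzian side, let $\gamma$ be a longest causal curve from $J'$ to $S$, which exists by global hyperbolicity and compactness. The point over $x_0$ shows that its length is at least $2\ell$, and (iii) bounds it by $3\ell$. Curves ending where $\chi=1$ have length at most $\ell$. Again $\gamma$ ends over $B$.

In both cases $\gamma$ is a geodesic normal to $J'$ and $S$, so it is admissible. Sum the second variations of length over $n$ parallel orthonormal normal fields. In either signature this gives

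$$\int_\gamma\mathrm{Ric}(\dot\gamma,\dot\gamma)\le H_{J'}-H_S\le-H_*+C\sqrt\ell.$$

By (1), $E(\dot\gamma,\dot\gamma)\le\mathrm{Ric}(\dot\gamma,\dot\gamma)+|U|$, which proves (6).

The model filling has bounded Christoffel symbols in the coordinates $(s,x)$. An admissible geodesic ending over $x$ therefore has $\dot\gamma=\partial_s+O(\sqrt\ell)$ throughout. By (5),

$$-\int_\gamma E(\dot\gamma,\dot\gamma)=qH_\pm(x)+O(\sqrt\ell),$$

where $q\in[0,1]$ is the increase of $\dot\theta$ along $\gamma$. This proves sharpness.

For Darmois matching, $H_-=-H_+$, and (3) gives $H_+^2=|K_+|^2+\kappa\Pi_+^2$. Hence (7). ∎

Thus, if a Darmois pair has non-zero momenta, every thin filling has $E(\dot\gamma,\dot\gamma)\le-c/\ell$ somewhere, with $c>0$ fixed. If $H_+>0$ at some point, this happens on the Lorentzian side. No additional matter obeying the strong energy condition can then supply the missing source.

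## IV. General matching

Theorem 1 says nothing if $H_+\le0$ and $H_-\le0$. To treat this case, call a filling *normal* if the layer is $[-1,1]\times\Sigma$ and has the form $g=-\lambda(t)^{-1}dt^2+h(t,x)$ throughout. This is the ansatz of [1] with arbitrary spatial metric. Each side then has unit normal coordinates, with $s$ measured from $J$. Define

$$\mathcal M=\sum_\pm\int\sup_\Sigma(|E|+|F|)\,ds,\qquad m_\pm=\int\sup_\Sigma\max\big(|E_{\nu\nu}|,|\mathrm{tr}_hE|\big)\,ds,$$

where $|E|$ is computed with $ds^2+h$ and $m_\pm$ is integrated over $W_\pm$.

**Theorem 2.** *For any matched pair, and any sequence of normal fillings with $\ell\to0$ and $\mathcal M$ bounded,*

$$\liminf m_\pm\ge\max_\Sigma|H_\pm|,\tag{8}$$

*with equality for the model fillings. Normal fillings with $\ell\to0$ and $\mathcal M\to0$ exist if and only if the strong conditions hold.*

Equality for the model follows from (5), which also gives $\mathcal M=O(\ell)$ under the strong conditions. Conversely, if $\mathcal M\to0$, then (8) gives $H_\pm=0$, and (3) gives the strong conditions. It remains to prove (8). Constants may now depend on the bound for $\mathcal M$.

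**(i). Preliminary bounds.** Fix a side and pass to a subsequence along which $m_\pm$ tends to its lower limit $m_*$.

Discard a short interval $s<\eta$, and replace it by a much shorter one on which the fields are slowed to rest. By (4) and (5), this increases $\mathcal M$ and $m_\pm$ by as little as desired. Shift $s$ and include part of the exterior solution, so that the layer is $0\le s\le\ell$. Finally, slow the exterior solution to rest on $\ell\le s\le2\ell$, with $|\ddot\theta|\le2/\ell$. The fields on $[0,2\ell]$ are now independent of $s$ near both ends, and $\int\sup(|E|+|F|)\,ds$ is still bounded.

Integrating (2a) gives, for every $x$,

$$H(\ell,x)+\int_0^\ell(|K|^2+\kappa\Pi^2)\,ds=-\int_0^\ell E_{\nu\nu}\,ds+O(\ell).\tag{9}$$

Since $H(\ell,\cdot)\to H_\pm$ uniformly, it follows that $H_\pm\le m_*$. Using (2a) again,

$$\int_0^{2\ell}(|K|^2+\Pi^2+|\dot H|)\,ds\le C,\qquad|H|\le C.\tag{10}$$

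By the Cauchy-Schwarz inequality, $h-h_0$ and $\phi-\phi_0$ are uniformly $O(\sqrt\ell)$. No bound on their tangential derivatives is available.

It remains to show that $-H_\pm\le m_*$. The two signatures need different arguments.

**(ii). The Lorentzian side.** Suppose that $-H_+(x_0)>m_*$. The idea is to stack copies of the layer into a Riemannian metric which is too positively curved for its size.

Extend $h$ and $\phi$ to all real $s$ by repeated reflection at the ends of $[0,2\ell]$. The extensions are smooth. For a constant $\Lambda\ge1$, the metric $\hat g=\Lambda^2ds^2+h(s)$ has scalar curvature

$$\hat R=R(h)-\Lambda^{-2}(2\dot H+H^2+|K|^2).$$

Put $P=\hat R-\kappa|D\phi|^2\le\hat R$. On $[0,\ell]$, the trace of (2b) gives

$$R(h)-\kappa|D\phi|^2=\mathrm{tr}_hE-\dot H-H^2+nU,$$

while on $[\ell,2\ell]$ the left side is bounded. So (10) yields

$$\int_0^{2\ell}|P|\,ds\le C,\qquad\int_0^{2\ell}P\,ds\ge-H_+(x)-m_*-C\Lambda^{-2}-o(1).$$

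Fix $\Lambda$ large. Then there are $c>0$ and a coordinate neighbourhood $B'$ of $x_0$ such that $\int_0^{2\ell}P\,ds\ge c$ on $B'$ for all small $\ell$.

Let $w$ be smooth with compact support in $\mathbb R\times B'$. Fix $x\in B'$ and one reflected copy $I$ of $[0,2\ell]$. Put $M=\max_I|w|$ and $\mu=(\det h/\det h_0)^{1/2}$, so that $\mu\to1$ uniformly. The oscillation of $w^2$ on $I$ is at most $2M\sqrt{2\ell}\,\|\dot w\|_{L^2(I)}$. Hence

$$\int_IPw^2\mu\,ds\ge\tfrac34cM^2-CM\sqrt\ell\,\|\dot w\|_{L^2(I)}\ge\tfrac12cM^2-C'\ell\,\|\dot w\|_{L^2(I)}^2.$$

For small $\ell$, the last term is absorbed by $\int_I2\Lambda^{-2}\dot w^2\mu\,ds$. Also $\int_Iw^2\mu\,ds\le4\ell M^2$. Summing over $I$ and integrating over $x$ gives

$$\int(2|\hat\nabla w|^2+\hat Rw^2)\,d\hat v\ge\frac c{8\ell}\int w^2\,d\hat v.\tag{11}$$

Fix a closed coordinate cube $B\subset B'$, and a smooth relatively compact domain in $\mathbb R\times B'$ containing $[0,1]\times B$. Let $u>0$ be the first Dirichlet eigenfunction of $-2\hat\Delta+\hat R$ on this domain. Following the standard device of [14], form the metric $\hat g+u^2dz^2$. By (11), its scalar curvature satisfies

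$$\hat R-2u^{-1}\hat\Delta u\ge\frac c{8\ell}.$$

Now use Gromov's cube inequality, proved in all dimensions in [15, Theorem 1.1]: a metric on $[0,1]^N$ with scalar curvature at least $k>0$ has a pair of opposite faces at distance at most $2\pi\sqrt{(N-1)/k}$.

Apply it to $[0,1]\times B\times[0,Z]$, with $Z$ so large that $Z\min u\ge1$ on $[0,1]\times B$. Since $\hat g\ge ds^2+\frac12h_0$, the distances between opposite faces are all bounded below independently of $\ell$. But one of them must be $O(\sqrt\ell)$. This contradiction proves (8) on the Lorentzian side.

**(iii). A Hessian estimate.** The Riemannian side needs a variant of Anderson's harmonic radius argument [16].

The analytic input is the perturbed Calderón-Zygmund estimate of Meyers [17]. For $2\le r<\infty$ and $\Omega'\Subset\Omega$, if $g$ is uniformly close enough to a fixed smooth metric, then

$$\|w\|_{W^{1,r}(\Omega')}\le C\big(\|\Delta_gw\|_{W^{-1,r}(\Omega)}+\|w\|_{L^2(\Omega)}\big).\tag{12}$$

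The constant does not depend on derivatives of $g$.

**Lemma.** *Let $(X,g_0)$ be a closed Riemannian manifold of dimension $d\ge3$, and let $A>0$. There are $\sigma,C>0$ with the following property. Suppose that $g$ is smooth, $|g-g_0|\le\sigma$, and the function $|\mathrm{Ric}(g)|$ has $W^{-1,3d}$ norm at most $A$. Then every smooth $v$ with $|\nabla v|+|\Delta v|\le1$ satisfies $\|\mathrm{Hess}\,v\|_{L^{2d}}\le C$.*

*Proof.* Balls are those of $g_0$. Call a radius $\rho$ *good* if every ball of radius $\rho$, rescaled to unit radius, carries $g$-harmonic functions $u^1,\dots,u^d$ for which $Q^{ab}=\langle\nabla u^a,\nabla u^b\rangle$ satisfies

$$|Q-I|\le\tfrac12,\qquad\|\nabla Q\|_{L^{2d}}\le1.$$

Since $g$ is smooth, all sufficiently small radii are good.

Choose $r_0\le1$, depending only on $g_0$ and $\sigma$, so that $g$ is $O(\sigma)$-close to the Euclidean metric in $g_0$-normal coordinates on balls of radius $8r_0$. The aim is to show that, for small $\sigma$, if $\rho\le r_0$ is good then so is $2\rho$. Rescale so that $\rho=1$. The local $W^{-1,3d}$ norm of $|\mathrm{Ric}|$ acquires a factor $O(\rho^{2/3})$, so it stays bounded.

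On a unit ball, the identity

$$2\,\mathrm{Hess}\,u^c(\nabla u^a,\nabla u^b)=\langle\nabla u^a,\nabla Q^{bc}\rangle+\langle\nabla u^b,\nabla Q^{ac}\rangle-\langle\nabla u^c,\nabla Q^{ab}\rangle$$

bounds $\mathrm{Hess}\,u^c$ in $L^{2d}$. For any $v$, Bochner's formula shows that $Y^a=\langle\nabla v,\nabla u^a\rangle$ satisfies

$$\Delta Y^a=\mathrm{div}\big(2\nabla_{\nabla v}\nabla u^a+(\Delta v)\nabla u^a\big).$$

If $\nabla v\in L^{6d}$ and $\Delta v$ is bounded, the vector field on the right is in $L^{3d/2}$. Then (12) and Sobolev embedding bound $Y$, and hence $\nabla v$, on a smaller ball. Apply (12) again with $r=2d$, and use $|\mathrm{Hess}\,v|\le C(|\nabla Y|+|\mathrm{Hess}\,u||\nabla v|)$. This gives

$$\|\nabla v\|_{L^\infty(B_{1/2})}+\|\mathrm{Hess}\,v\|_{L^{2d}(B_{1/2})}\le C\big(\|\nabla v\|_{L^{6d}(B_1)}+\|\Delta v\|_{L^\infty(B_1)}\big).\tag{13}$$

Now let $y^a$ be normal coordinates on $B_8$. Let $v^a$ be harmonic with $v^a=y^a$ on $\partial B_8$, and put $\tilde Q^{ab}=\langle\nabla v^a,\nabla v^b\rangle$. The energy estimate gives $\|\nabla(v^a-y^a)\|_{L^2}\le C\sigma$, so $\|\tilde Q-I\|_{L^1}\le C\sigma$.

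By (12), $\nabla v^a$ is bounded in $L^{6d}(B_7)$. By (13) and a covering, $\nabla v^a$ is bounded on $B_6$ and $\mathrm{Hess}\,v^a$ is bounded in $L^{2d}(B_6)$. Thus $\tilde Q$ is bounded in $W^{1,2d}(B_6)$, and so in $C^{1/2}$. Consequently $\tilde Q\to I$ uniformly on $B_6$ as $\sigma\to0$.

Next,

$$\Delta\tilde Q^{ab}=2\langle\mathrm{Hess}\,v^a,\mathrm{Hess}\,v^b\rangle+2\,\mathrm{Ric}(\nabla v^a,\nabla v^b).$$

The first term is bounded in $L^d$, which embeds in $W^{-1,3d}$. The second is dominated by $C|\mathrm{Ric}|$. So the right side is bounded in $W^{-1,3d}(B_6)$ and in $L^1(B_5)$. By (12), $\nabla\tilde Q$ is bounded in $L^{3d}(B_2)$. Testing the equation with $\tilde Q-I$ times a squared cutoff shows that $\nabla\tilde Q\to0$ in $L^2(B_2)$ as $\sigma\to0$. By interpolation, the same holds in $L^{2d}(B_2)$.

Therefore $2\rho$ is good once $\sigma$ is small, independently of $\rho$ and $g$. Repeated doubling produces a good radius in $[r_0/2,r_0]$. Then (13) and a finite covering prove the lemma. ∎

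**(iv). The Riemannian side.** Continue the fields of (i) independently of $s$ up to $s=1$, and reflect. This gives smooth fields on $X=(\mathbb R/2\mathbb Z)\times\Sigma$, of dimension $d=n+1$. The metric $g=ds^2+h$ converges uniformly to $g_0=ds^2+h_0$. By (1), (5) and the bound on $\mathcal M$,

$$|\mathrm{Ric}|\le f(s)+\kappa|d\phi|^2,\qquad|\Delta\phi|\le f(s),\qquad\int f\,ds\le C,$$

for some $f\ge0$ depending on the filling. For any test function $\psi$,

$$\int_Xf|\psi|\le C\sup_s\int_\Sigma|\psi(s,\cdot)|\le C\|\psi\|_{W^{1,1}(X)}.$$

So $f$ is bounded in $W^{-1,r}$ for every finite $r\ge2$. By (12), $d\phi$ is bounded in $L^{6d}$. Hence $|\mathrm{Ric}|$ is bounded in $W^{-1,3d}$, and the lemma applies for small $\ell$.

Take $v=\sin\pi s$. Its gradient is bounded, and so is its Laplacian, by (10). The tangential part of its Hessian is $\pi\cos(\pi s)K$. Therefore $K$ is bounded in $L^{2d}$ on the layer, and Hölder's inequality gives

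$$\int_\Sigma\int_0^\ell(|K|^2+\kappa\Pi^2)\,ds\,dv_{h_0}\le C\ell^{1-1/d}\to0.$$

Average (9) over any fixed ball in $\Sigma$ and let $\ell\to0$. The average of $H_-$ over that ball has modulus at most $m_*$. Since the ball is arbitrary, $|H_-|\le m_*$ everywhere. This completes the proof of Theorem 2. ∎

## V. The limiting source

Consider normal fillings with $\ell\to0$ and $\mathcal M$ bounded. Suppose in addition that $h(s)$ and $\phi(s)$ are uniformly bounded in $C^2(\Sigma)$. For homogeneous isotropic fillings this is automatic.

The intrinsic terms in (2b) and (2d) are now bounded. By (4), the derivation of (10) applies to the unmodified fillings, so $HK$ and $H\Pi$ have integrals $O(\sqrt\ell)$. Integrating (2b) and (2d) from $J$ then shows that $K$ and $\Pi$ are bounded. Integrating (2a), (2b) and (2d) across either side gives, uniformly on $\Sigma$,

$$\int E_{\nu\nu}\,ds\to-H_\pm,\qquad\int E^i_j\,ds\to\pm(K_\pm)^i_j,\qquad\int F\,ds\to\mp\Pi_\pm.$$

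Reverse the trace and add the two sides. With respect to proper volume, $(G-\kappa T)_{\nu\nu}\to0$ and

$$(G-\kappa T)^i_j\to\big[(K_+-K_-)^i_j-(H_+-H_-)\delta^i_j\big]\delta,\qquad F\to-(\Pi_+-\Pi_-)\,\delta,\tag{14}$$

where $\delta$ is the surface measure of the junction. These limits do not depend on the filling.

For the Darmois-matched cosmologies of [1], $n=3$ and $(K_+)^i_j=a^{-1}\dot a\,\delta^i_j$. So

$$G^r_r-\kappa T^r_r\to-4a^{-1}\dot a\,\delta,\qquad F\to-2\dot\phi\,\delta.\tag{15}$$

These are twice the terms (6a)–(6b) of [1]. The difference lies in the measure. As $\lambda$ rises from $-1$ to $1$, the coordinate integral $\int\frac12\lambda'\,dt$ equals 1. The invariant integral $\int\frac12\lambda'|\lambda|^{-1/2}dt$ equals 2.

For sign-reversed matching, $K_-=K_+$ and $\Pi_-=\Pi_+$, the two contributions to (14) cancel. Theorem 2 still excludes this matching unless the momenta vanish. It therefore detects a failure of the field equations which the limits (14) miss.

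## VI. Conclusion

It has been shown that the strong junction conditions follow from the ordinary field equations in a thin smooth layer, without symmetry, products of distributions, or uniform bounds on derivatives. For Darmois matching this holds for all fillings, and the least possible violation is (7). For general matching it holds for normal fillings, with the sharp bound (8).

The results assume that the potential stays bounded in the layer, and Theorem 2 measures the violation by its supremum over each slice. The corresponding question for the spacetime $L^1$ norm is not settled here. One may still adopt Darmois matching as an independent postulate, as advocated in [10]. But a solution with non-zero momenta obtained in that way is not a thin-layer limit of smooth changes of signature with vanishing violation, in the sense defined above.
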